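\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Magnetic Field Amplification Via Leptonic Weibel Instability At
$Z(3)$ Walls In The Quark Gluon Plasma Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collapsing $Z(3)$ domains have been proposed as a source of primordial
magnetic fields through the Weibel instability. The existing estimate assumes
a particle distribution and leaves out collisions and leptons. In this work we
derive the amplification from the Boltzmann and Maxwell equations with both
included. The instability is carried by the charged leptons and does not need
a shock. We obtain a sum rule for the lepton anisotropy integrated across a
weak steady front. It implies that the front multiplies the best oriented
magnetic mode of wavenumber $k$ by $\exp(8k\tau|\epsilon|/3\pi)$, relative to
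its free decay. Here $\epsilon$ is the compression across the front and $\tau$
is a transport time, which we compute at leading logarithmic order. The law
holds for subsonic and supersonic walls, for any profile of the front and for
any collision kernel. Thermal noise provides the seed, and amplification sets
in at $|\epsilon|\sim(m\tau)^{-2/3}$, where $m$ is the lepton Debye mass. This
is a compression of about $0.1$ at the QCD epoch. For an ultrarelativistic wall
of arbitrary strength we also derive a nonlinear upper bound, which keeps
magnetically dominated fields below about $16\%$ of the plasma energy density.
We estimate that exponential growth continues up to several times $10^{16}$~G.
The field is confined to a layer that moves with the wall.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

Galaxies and clusters carry microgauss magnetic fields, and there is evidence
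for much weaker fields in the voids between them. Whether these descend from
fields made in the early universe is still unknown, see
\cite{Grasso,Durrer} for reviews. The QCD epoch is one of the candidates. The
early proposals \cite{Quashnock,Cheng,Sigl} used the bubbles of a first order
quark-hadron transition, which lattice QCD has since ruled out at small
chemical potential \cite{Aoki}. Domain walls provide interfaces even when the
transition is a crossover \cite{Forbes}.

Atreya and Sanyal \cite{AS} suggested that collapsing $Z(3)$ domains drive
shocks in the quark gluon plasma (QGP), and that the Weibel instability
\cite{Weibel} operates in these shocks. They gave the quarks the collisionless
water bag distribution of Yoon and Davidson \cite{Yoon} and applied the
saturation argument of Medvedev and Loeb \cite{Medvedev}. This led to fields
near equipartition, of order $10^{18}$~G. The distribution was assumed, so the
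result does not depend on the strength of the wall. Collisions, the finite
lifetime of the anisotropy and the leptons were not part of the calculation.
A later paper by the same authors \cite{AS2} estimates the field from
vorticity and turbulence near the walls instead.

Several parts of the problem have been studied in other settings. The unstable
modes of a homogeneous relativistic plasma are known \cite{RS,ALM}, as are
their scaling at weak anisotropy \cite{KM} and their suppression by a model
collision term \cite{Schenke,Zhao}. Velocity gradients are known to supply an
unstable anisotropy, with collisions \cite{ABM,Bott} and without them
\cite{Zhou}. In cosmology, Mir\'on-Granese, Calzetta and Kandus \cite{Miron}
studied the instability of a homogeneous anisotropic fluid during reheating.
The work closest to ours is that of McDermott, Roy and Hirata
\cite{McDermott}. They computed the electron anisotropy in a model
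reionization front numerically and compared the local growth rate with the
crossing time. These calculations give the growth rate once the local
distribution or the local gradient is known.

Our main observation is that the total amplification can be found without
knowing either. At weak anisotropy and fixed wavevector, the growth rate is
linear in the distribution function. The total growth therefore depends only
on the time integral of the distribution, and the Boltzmann equation fixes
that integral in terms of the equilibrium states on the two sides of the
front. The outcome is the closed formula (\ref{eq:gain}), which to our
knowledge is new. It gives a lower bound on the magnetic spectrum,
eq.~(\ref{eq:lower}), with no assumed distribution and no assumed seed. We
complement it with a nonlinear upper bound, eq.~(\ref{eq:ceiling}). Compared
with \cite{AS}, the mechanism turns out to work under weaker conditions, since
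the collapse need not be supersonic. It acts through a different species,
however, and it does not reach equipartition with the plasma.

The paper is arranged as follows. Section \ref{sec:z3} describes the domains
and the scales of the plasma. In section \ref{sec:aniso} we derive the sum
rule for the anisotropy. In section \ref{sec:bfld} we obtain the amplification
law, the transport time and the spectrum. Section \ref{sec:strong} deals with
the strongly interacting sector and the upper bound. Section
\ref{sec:discussion} discusses the limits of the results. We use natural
Heaviside-Lorentz units with $e^2=4\pi/137$. At $T=200$~MeV a field $B=T^2$
equals $2.0\times10^{18}$~G.

\section{$Z(3)$ DEFECTS IN THE PRIMORDIAL PLASMA}
\label{sec:z3}

\subsection{Metastable domains}

Deconfined $SU(3)$ gauge theory has three vacua, distinguished by the phase of
the Polyakov loop and separated by walls \cite{Bhattacharya}. Quarks make two
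of them metastable, so that closed regions of these vacua shrink. Scenarios in
which such regions survive until the QCD epoch are described in
\cite{Layek,AS}. The real time meaning of these states has been questioned
\cite{Belyaev,Smilga}, and we assume their existence here.

As in \cite{AS}, we characterize the metastable vacuum by a constant excess
energy density $\Delta V$. The thermal properties of the two phases are taken
to be the same, which is the bag model. The strength of the wall is
\begin{equation}
\alpha=\Delta V/\rho ,
\end{equation}
where $\rho$ is the thermal energy density of quarks, gluons, charged leptons
and photons just ahead of the wall. The wall speed $v_w$ depends on friction,
and we leave it as a parameter.

\subsection{Scales of the plasma}

The wall acts directly only on quarks and gluons. Let $\tau_q$ be the longer
of their relaxation time and the time they take to cross the wall. It is set
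by the strong interaction and is a few times $1/T$ near the crossover. The
charged leptons learn of the wall through electromagnetic scattering, which
takes a time $\tau\sim1/(e^4T)$ up to a logarithm. Their collective response
is governed by their Debye mass $m\sim eT$. For small $e$ we therefore have
\begin{equation}
\tau_q\ll m^{-1}\ll\tau .
\label{eq:hier}
\end{equation}
On the scale of an electromagnetic instability, the QGP is a fluid and the
leptons are almost collisionless.

We shall find $\tau\sim10^3$~fm. A macroscopic wall is planar and steady on
this scale, and the expansion of the universe is negligible. Neutrinos have a
macroscopic mean free path and play no part. We also neglect the small charge
asymmetries, so leptons and antileptons share the same background
distribution.

\section{Anisotropy production by collapsing domain walls}
\label{sec:aniso}

We work in the rest frame of the plasma just ahead of the wall, and let the
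wall move along $\hat{\mathbf z}$. The background depends only on
\begin{equation}
s=t-z/v_w .
\end{equation}
By a \emph{front} we mean the wall together with the relaxation layers on its
two sides. It joins two equilibrium states, at $s\to-\infty$ and $s\to+\infty$,
and approaches them integrably. We call it \emph{weak} if the lepton
distribution departs from the initial equilibrium by a relative amount
$\delta\ll v_w$. This restricts the disturbance of the plasma and allows $v_w$
to be arbitrarily close to $1$.

Let $u$ be the velocity of the plasma behind the front and let $w=4\rho/3$. To
first order, conservation of energy and momentum gives jumps $wu/v_w$ in the
total energy density and $wuv_w$ in the total pressure. The combination
$P_{\rm tot}-\rho_{\rm tot}/3$ jumps by $4\Delta V/3$. The compression is
therefore
\begin{equation}
\epsilon\equiv\frac{u}{v_w}=\frac{3\alpha}{3v_w^2-1}.
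\label{eq:eps}
\end{equation}
This is the weak limit of the usual junction conditions
\cite{Steinhardt,Espinosa}, valid away from the sound speed. A supersonic wall
compresses the plasma and a subsonic wall rarefies it. In both cases
$|\epsilon|\ge3\alpha/2$. The argument below applies equally to an ordinary
weak shock, with $\epsilon=u/v_w$.

For the leptons and photons we write $f=n+n(1\mp n)\phi$, where $n$ is the
Fermi or Bose distribution ahead of the front and a species label is
understood. The linearized Boltzmann equation is
\begin{equation}
\left(1-\frac{v_z}{v_w}\right)\partial_s\phi=-C\phi+R .
\label{eq:boltz}
\end{equation}
Here $C$ is the linearized collision operator, including scattering on the
QGP. The source $R$ accounts for the changes in the temperature, velocity and
chemical potentials of the QGP, including those caused by the leptons
themselves.

We need two general properties of this equation. First, $C$ commutes with
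rotations and is invertible on the angular harmonics $\ell\ge2$, since the
collision invariants have $\ell\le1$. Second, $R$ contains only $\ell\le1$,
since a fluid in local equilibrium is specified by scalars and one
vector.\footnote{The QGP is out of equilibrium for a time $\tau_q$ at the
wall, and elsewhere has an anisotropy of order $\tau_q\partial_zu$. This
changes eq.~(\ref{eq:sumrule}) by a relative amount of order
$\tau_q/(|\epsilon|\tau)$ at most.}

Let $\Pi$ project on $\ell\ge2$. We apply $\Pi$ to eq.~(\ref{eq:boltz}) and
integrate over $s$. The source drops out, and since $\phi(-\infty)=0$ we get
\begin{equation}
C\int ds\,\Pi\phi=-\Pi\left[\left(1-\frac{v_z}{v_w}\right)\phi(+\infty)\right].
\end{equation}
The final state is an equilibrium, so $\phi(+\infty)$ is $p_zu/T$ plus an
isotropic function. The only term in the bracket with an $\ell\ge2$ part is
$-\epsilon\,v_zp_z/T$. Writing $c=p_z/p$, we obtain the sum rule
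\begin{equation}
\int_{-\infty}^{\infty}ds\,\Pi\phi=\epsilon\,\chi(p)\left(c^2-\tfrac13\right),
\label{eq:sumrule}
\end{equation}
where $\chi$ is defined by
\begin{equation}
C\left[\chi(p)\left(c^2-\tfrac13\right)\right]
=\frac{pv}{T}\left(c^2-\tfrac13\right).
\label{eq:chi}
\end{equation}

Eq.~(\ref{eq:chi}) is the equation solved in a calculation of shear viscosity
\cite{AMY}. We have made no gradient expansion, however. The wall is much
thinner than the lepton mean free path, and all harmonics are excited near it.
The sum rule says that those with $\ell\ge3$ integrate to zero, while the
quadrupole integrates to a value fixed by $\epsilon$.

\section{Magnetic Fields generated by the Leptonic Weibel Instability}
\label{sec:bfld}

\subsection{Evolution of a magnetic mode}

Consider a transverse vector potential
$\mathbf A=\hat{\mathbf a}\,A\,e^{i\mathbf k\cdot\mathbf x-i\omega t}$. We
take $\hat{\mathbf a}$ either in the plane of $\mathbf k$ and
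$\hat{\mathbf z}$ or normal to it. Reflection in that plane is a symmetry of
the background, so these polarizations do not mix. By charge conjugation they
do not mix with perturbations of the fluid velocity either.

The Lorentz force on a charge $q$ is
$iq[(\omega-\mathbf k\cdot\mathbf v)\mathbf A+\mathbf k(\mathbf v\cdot\mathbf A)]$.
The linearized Vlasov equation then gives the lepton current
\begin{equation}
J_a=e^2A\int_p\left[v_a\frac{\partial f}{\partial p_a}
+\frac{k\,v_a^2}{\omega-kv_k+i0}\,\frac{\partial f}{\partial p_k}\right].
\label{eq:current}
\end{equation}
The subscripts $a$ and $k$ denote components along $\hat{\mathbf a}$ and
$\hat{\mathbf k}$. The symbol $\int_p$ stands for $\int d^3p/(2\pi)^3$ summed
over all charged lepton states. The lepton masses are arbitrary.

For $f=n(E_p)$ the bracket equals $n'v_a^2\,\omega/(\omega-kv_k+i0)$. When
$|\omega|\ll k$ this gives $J_a=i\omega\sigma_kA$, with
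\begin{equation}
\sigma_k=\frac{\pi m^2}{4k},\qquad
m^2\equiv\frac{e^2}{T}\int_p n(1-n)\,v .
\end{equation}
For massless leptons $m$ is their contribution to the Debye mass. The
perturbation $\delta f=n(1-n)\phi$ adds a current $\kappa A$, where
\begin{equation}
\kappa(s)=e^2\int_p\left[v_a\frac{\partial\,\delta f}{\partial p_a}
-\frac{v_a^2}{v_k-i0}\,\frac{\partial\,\delta f}{\partial p_k}\right].
\label{eq:kappa}
\end{equation}
Note that $\kappa$ depends on the direction of $\mathbf k$ but not on its
magnitude. Amp\`ere's law $k^2A=J_a$ now becomes
\begin{equation}
\sigma_k\,\partial_sA=\left[\kappa(s)-k^2\right]A .
\label{eq:mode}
\end{equation}
For constant $\kappa$ this is the known dispersion relation at weak anisotropy
\cite{RS,KM,McDermott}.

Let us check what has been dropped. Since $\kappa\sim m^2\delta$, the modes of
interest have $k^2\sim m^2\delta$ and $|\omega|/k\sim\delta$. Each term in
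eq.~(\ref{eq:mode}) is then of order $m^2\delta A$.
\begin{enumerate}
\item The displacement current, the next term in $\omega/k$ of the isotropic
response and the frequency dependence of $\kappa$ are at most of order
$m^2\delta^2A$.
\item The mode induces a charge density of order $m^2\delta A$. After Debye
screening this gives a potential of order $\delta A$, which feeds back into
$J_a$ at order $m^2\delta^2A$.
\item The dependence of $A$ on $s$ shifts $k_z$ by $\omega/v_w$, a relative
change of order $\delta/v_w$.
\item The current is formed in the phase mixing time $1/k$. Collisions and the
variation of the background during this time are negligible when
$kv_w\tau\gg1$.
\item The quarks add an Ohmic conductivity of order $m^2\tau_q$, smaller than
$\sigma_k$ by $k\tau_q$.
\end{enumerate}
All these corrections, and the one in the footnote of section
\ref{sec:aniso}, vanish in the limit
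\begin{equation}
e\to0,\qquad \delta\sim|\epsilon|\sim(m\tau)^{-2/3},\qquad
k\sim m|\epsilon|^{1/2},
\label{eq:limit}
\end{equation}
at fixed $v_w$. The product $k\tau|\epsilon|$ stays finite in this limit and
can have any value.

\subsection{Amplification across the front}

The growth of $|A|$ is governed by ${\rm Re}\,\kappa$. An isotropic $\delta f$
gives $\kappa=0$, because the two terms in eq.~(\ref{eq:kappa}) cancel. A
$\delta f$ that is odd in $\mathbf p$ gives ${\rm Re}\,\kappa=0$, because the
first term and the principal value of the second are then odd. Thus the
harmonics $\ell=0,1$ do not contribute, and ${\rm Re}\,\kappa$ is a linear
functional of $\Pi\phi$. Its integral over $s$ follows from the sum rule.

By eq.~(\ref{eq:sumrule}) we have to evaluate eq.~(\ref{eq:kappa}) on
$g(p)Q_{ij}p_ip_j$, with $Q_{ij}=\hat z_i\hat z_j-\delta_{ij}/3$ and
$gp^2=\epsilon\,n(1-n)\chi$. The terms containing $g'$ cancel, as they do for
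an isotropic function. The off-diagonal elements of $Q$ drop out by
reflection. What remains is
\begin{equation}
2e^2\int_p g\,\frac{p_a^2}{E_p}\,(Q_{aa}-Q_{kk})
=\frac23\,e^2\,(Q_{aa}-Q_{kk})\int_p\frac{gp^2}{E_p}.
\end{equation}
We define the transport time and the angular factor by
\begin{equation}
\tau\equiv\frac{e^2}{m^2}\int_p n(1-n)\frac{\chi}{E_p},\qquad
\Theta\equiv(\hat{\mathbf a}\cdot\hat{\mathbf z})^2
-(\hat{\mathbf k}\cdot\hat{\mathbf z})^2 .
\label{eq:tau}
\end{equation}
For massless particles with a single relaxation time, $\tau$ equals that time.
We then have
\begin{equation}
\int_{-\infty}^{\infty}ds\,{\rm Re}\,\kappa=\frac23\,m^2\tau\,\epsilon\,\Theta .
\label{eq:kint}
\end{equation}
Integrating eq.~(\ref{eq:mode}) from a time $t_1$ before the passage of the
front to a time $t_2$ after it, we arrive at our main result,
\begin{equation}
\boxed{\;\ln\left|\frac{B_{\mathbf k}(t_2)}{B_{\mathbf k}(t_1)}\right|
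=\frac{8}{3\pi}\,k\tau\,\epsilon\,\Theta-\frac{4k^3}{\pi m^2}\,(t_2-t_1).\;}
\label{eq:gain}
\end{equation}

The second term is the decay that the mode would undergo in equilibrium. The
first is the whole effect of the front. It does not depend on the thickness or
profile of the front, or on the jump in temperature. The wall speed enters
only through $\epsilon$ and the collision kernel only through $\tau$.

For a supersonic wall the best mode has $\mathbf k\perp\hat{\mathbf z}$ and
$\hat{\mathbf a}=\hat{\mathbf z}$. For a subsonic wall it has
$\mathbf k\parallel\hat{\mathbf z}$. In both cases $\epsilon\Theta=|\epsilon|$
and the magnetic field is tangent to the wall. Rarefaction is thus as
effective as compression.

\subsection{The transport time}

We now evaluate $\tau$ for massless $e,\mu,u,d,s$ with the leading logarithmic
collision operator \cite{AMY,HT}. On the harmonics $\ell\ge2$ it consists of
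momentum diffusion and conversion into photons,
\begin{equation}
C\phi=-\frac{T\mu}{n_F(1-n_F)}\,\nabla_p\cdot\left[n_F(1-n_F)\nabla_p\phi\right]
+\frac{e^4T^2L}{32\pi p}\,\frac{1+n_B}{1-n_F}\,(\phi-\phi_\gamma).
\end{equation}
Here $L$ is the Coulomb logarithm and $\mu=\mathcal Ne^4T^2L/24\pi$ is the
drag coefficient. The number $\mathcal N=4$ is the sum of squared charges over
flavors and colors. Photons equilibrate with the QGP at a rate of order
$e^2g_s^2T$, where $g_s$ is the strong coupling. Their anisotropy can thus be
set to zero at leading order in $e^2/g_s^2$.

Put $x=p/T$, $\chi=(T/\mu)\,y(x)$ and $\vartheta=\tanh(x/2)$.
Eq.~(\ref{eq:chi}) becomes
\begin{equation}
\mathcal Ly\equiv-y''-\left(\frac2x-\vartheta\right)y'
+\left(\frac6{x^2}+\frac{b}{x\vartheta}\right)y=x,
\qquad b=\frac{3}{4\mathcal N}=\frac3{16}.
\end{equation}
In terms of the scalar product
$(y_1,y_2)=\int_0^\infty dx\,x^2n_F(1-n_F)\,y_1y_2$, eq.~(\ref{eq:tau}) reads
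\begin{equation}
\tau=\frac{6T}{\pi^2\mu}\,(x^{-1},y).
\end{equation}
Integration by parts gives $(\psi,\mathcal L\psi)\ge6\|\psi/x\|^2$ for any
$\psi$ in the domain of $\mathcal L$.

Take the trial function $y_0=x^2/(2+b)$. Using $\vartheta=1-2n_F$ and
$1/\vartheta=1+2n_B$, its residual is
\begin{equation}
D\equiv x-\mathcal Ly_0=\frac{x\,(4n_F-2b\,n_B)}{2+b}.
\end{equation}
The error $\psi=y-y_0$ obeys
$6\|\psi/x\|^2\le(\psi,D)\le\|\psi/x\|\,\|xD\|$. Hence
\begin{equation}
|(x^{-1},\psi)|\le\|1\|\,\|\psi/x\|\le\frac{\pi}{6\sqrt6}\,\|xD\| .
\end{equation}
To bound $\|xD\|$ we use $(4n_F-2bn_B)^2\le16n_F^2+4b^2n_B^2$, together with
\begin{equation}
n_F^3(1-n_F)\le e^{-3x},\qquad
n_F(1-n_F)\,n_B^2=\sum_{j\ge1}j\,e^{-(2j+1)x}.
\end{equation}
The integrals of the right hand sides against $x^6$ are below $0.33$ and
$0.36$. It follows that $\|xD\|<1.06$ and $|(x^{-1},\psi)|<0.23$. The main
term is $(x^{-1},y_0)=9\zeta(3)/(4+2b)=2.47$. With $m^2=2e^2T^2/3$ we find
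\begin{equation}
\tau=(1.50\pm0.15)\,\frac{T}{\mu}\simeq\frac{3.4\times10^3}{L\,T},
\qquad m\tau\simeq\frac{830}{L}.
\label{eq:tauval}
\end{equation}
The quoted interval is a strict bound within the leading logarithmic
approximation. That approximation is itself rough at the physical coupling.
For numerical illustrations we take $L=2$, so that $m\tau\simeq420$.

\subsection{Growth from thermal noise}

The plasma supplies its own seed. By the fluctuation-dissipation theorem,
eq.~(\ref{eq:mode}) contains a random current of spectral density
$2T\sigma_k$, as in the equilibrium theory of soft gauge fields
\cite{HuetSon}. Define the spectrum by
$\langle B^2\rangle=\sum_{\rm pol}\int d^3k\,\mathcal P_{\mathbf k}/(2\pi)^3$.
It satisfies
\begin{equation}
\partial_s\mathcal P_{\mathbf k}
=2\left(\frac{{\rm Re}\,\kappa}{\sigma_k}-\Gamma\right)\mathcal P_{\mathbf k}
+2\Gamma T,\qquad \Gamma=\frac{4k^3}{\pi m^2},
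\end{equation}
and $\mathcal P_{\mathbf k}=T$ ahead of the front.

Take the best oriented mode, and let $W(s)$ be the fraction of the integral
(\ref{eq:kint}) accumulated up to $s$. This function goes from $0$ to $1$ and
need not be monotonic. With $G=8k\tau|\epsilon|/3\pi$ the solution is
\begin{equation}
\mathcal P_{\mathbf k}(s)=2\Gamma T\int_{-\infty}^sds'\,
e^{\,2G[W(s)-W(s')]-2\Gamma(s-s')} .
\label{eq:spec}
\end{equation}
Let $s_1$ and $s_2$ be the first times at which $W$ reaches $0.1$ and $0.9$,
and call $t_f=s_2-s_1$ the duration of the front. Keeping only $s'<s_1$ in the
integral gives
\begin{equation}
\mathcal P_{\mathbf k}(s_2)\ge T\exp\left[2\left(\tfrac45G-\Gamma t_f\right)\right].
\end{equation}
Since $t_f$ does not depend on $k$, the exponent is largest at
\begin{equation}
k_*=m\left(\frac{8\,|\epsilon|\,\tau}{45\,t_f}\right)^{1/2}.
\end{equation}
Provided $k_*v_w\tau\gg1$, we conclude that
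\begin{equation}
\mathcal P_{\mathbf k_*}(s_2)\ge T\,e^{2N},\qquad
N=\frac8\pi\left(\frac8{45}\right)^{3/2}m\tau\,|\epsilon|^{3/2}
\sqrt{\frac{\tau}{t_f}} .
\label{eq:lower}
\end{equation}
The numerical prefactor is $0.19$.

For a thin wall the background solves a linear problem whose only time scale
is $\tau$. Then $\kappa/(m^2\epsilon)$ is a function of $s/\tau$ that does not
depend on the strength of the wall, and neither does $t_f/\tau$.
Amplification therefore sets in at $|\epsilon|\sim(m\tau)^{-2/3}$.

This power cannot be improved. Let $\kappa_+=\max({\rm Re}\,\kappa,0)$.
Maximizing over $k$ shows that
${\rm Re}\,\kappa/\sigma_k-\Gamma/2\le(4/\pi m^2)(2\kappa_+/3)^{3/2}$. Every
mode therefore obeys
\begin{equation}
\mathcal P_{\mathbf k}\le2T\exp\left[\frac{8}{\pi m^2}
\int ds\left(\frac{2\kappa_+}{3}\right)^{3/2}\right],
\end{equation}
and this exponent is again proportional to $m\tau|\epsilon|^{3/2}$.

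\subsection{An explicit front}

The following model checks eq.~(\ref{eq:kint}) and gives a value for $t_f$.
Take $v_w=1$ and massless leptons with a single relaxation time $\tau$. Let
the QGP jump at $s=0$ to its final state, which has $u=\epsilon$ and
$\delta T/T=\epsilon/2$. For $s>0$ the lepton distribution is
$\phi=(p/T)\,h(c)$, with
\begin{equation}
h=\epsilon\left(\tfrac12+c\right)\left[1-e^{-s/[\tau(1-c)]}\right].
\end{equation}
For the best mode, eq.~(\ref{eq:kappa}) reduces to
$\kappa=(m^2/2)\int_{-1}^1dc\,c\,h'(c)$. With $\xi=s/2\tau$ and
${\rm E}_n(\xi)=\int_0^1dx\,x^{n-2}e^{-\xi/x}$ we get
\begin{equation}
\kappa=\frac{m^2\epsilon}{2}
\left[\tfrac12e^{-\xi}+3{\rm E}_2(\xi)-4{\rm E}_3(\xi)\right].
\end{equation}
Its integral over $s$ is
$m^2\epsilon\tau(\frac12+\frac32-\frac43)=\frac23m^2\epsilon\tau$, in
agreement with the sum rule. The inequalities
${\rm E}_4\ge\frac23{\rm E}_3$ and ${\rm E}_3\le\frac12e^{-\xi}$ give
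\begin{equation}
1-W=\tfrac34e^{-\xi}+\tfrac92{\rm E}_3-6{\rm E}_4\le e^{-\xi}.
\end{equation}
Hence $t_f\le2\tau\ln10\simeq4.6\,\tau$. For $m\tau=420$ this means
$N\ge37\,\epsilon^{3/2}$. One $e$-fold is reached by $\epsilon\simeq0.09$, or
$\alpha\simeq0.06$. At $\epsilon=0.2$ there are more than three, with
$k_*\simeq0.02\,T$ and $k_*\tau\simeq40$.

We can also estimate where exponential growth ends. A random field scatters
the leptons with
$d\langle p_\perp^2\rangle/dt\simeq\pi e^2\langle B^2\rangle/2k$. This should
not alter the anisotropy much until it matches the collisional value $4T\mu$,
which happens at
\begin{equation}
B_{\rm nl}\sim\left(\frac{8T\mu k_*}{\pi e^2}\right)^{1/2}
\simeq0.02\,T^2\simeq5\times10^{16}~{\rm G}
\label{eq:bnl}
\end{equation}
for $T=200$~MeV. Starting from thermal noise this takes four or five
$e$-folds, or $\epsilon\simeq0.25$. Eq.~(\ref{eq:bnl}) is only an order of
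magnitude estimate, and eqs.~(\ref{eq:gain}) and (\ref{eq:lower}) apply while
the field is below it.

\section{Role of the Strongly Interacting Sector}
\label{sec:strong}

\subsection{Chromo-Weibel modes}

It was argued in \cite{AS} that color filaments also carry electric current,
so that the magnetic field grows at the chromo-Weibel rate. This does not
happen in the linear instability. On a color neutral background, the response
of the quark distribution to a gluon field is a color matrix $\delta f^aT^a$.
The electric current involves its trace, and ${\rm Tr}\,T^a=0$. An excess of
one color in a filament is balanced by a deficit of the others, flavor by
flavor.

The quarks cannot amplify the photon field directly either. Their anisotropy
at the wall lasts for a time $\tau_q$, while electromagnetic growth takes at
least a time of order $1/m$. By eq.~(\ref{eq:hier}) the quarks equilibrate
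first. In doing so they dissipate much of the free energy released by the
wall, and this limits the field.

\subsection{Nonlinear bound on the field}

We now take $v_w\to1$, the case considered in \cite{AS}, and allow any
$\alpha$. Free energy bounds on plasma instabilities go back to Fowler
\cite{Fowler}, see also \cite{Helander}. We use the flux of free energy
through a null plane, whose positivity is related to causality
\cite{Gavassino}.

We make three assumptions. All particles are massless and obey kinetic
equations that conserve energy and momentum, together with the fields, and
satisfy the $H$ theorem. Averages over the plane of the wall depend only on
$s=t-z$. Finally, as eq.~(\ref{eq:hier}) implies, the QGP equilibrates at
$s=0^+$ before the leptons and photons have scattered or any field has grown.
The evolution for $s>0$ may be fully nonlinear.

The conservation laws and the $H$ theorem say that the averages of
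$T^{00}-T^{0z}$ and $T^{0z}-T^{zz}$ are independent of $s$, while the entropy
flux $\mathcal S=\langle S^0-S^z\rangle$ does not decrease. The two constants
define a final equilibrium state, with temperature $T_2$, energy density
$\rho_2$, pressure $P_2$ and enthalpy $w_2$. We work in its rest frame, where
\begin{equation}
\langle T^{00}-T^{0z}\rangle-T_2\,\mathcal S+P_2=w_2-T_2\,\mathcal S .
\label{eq:free}
\end{equation}

The particles contribute to the first two terms on the left the average of
\begin{equation}
\sum\int\frac{d^3p}{(2\pi)^3}\,(1-v_z)\,\left[p\,f-T_2\,\varsigma(f)\right],
\end{equation}
where $\varsigma$ is the Fermi or Bose entropy function and the sum runs over
all states. The weight $1-v_z$ is non-negative. The square bracket is convex
in $f$ and is smallest for the thermal distribution at $T_2$, for which the
whole expression equals $-P_2$. The electromagnetic field contributes
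\begin{equation}
\tfrac12(E^2+B^2)-(\mathbf E\times\mathbf B)_z
=\tfrac12E_z^2+\tfrac12|\mathbf B-\hat{\mathbf z}\times\mathbf E|^2 ,
\end{equation}
and color fields add non-negative terms of the same form. It follows from
eq.~(\ref{eq:free}) that, for all $s>0$,
\begin{equation}
\tfrac12\langle|\mathbf B-\hat{\mathbf z}\times\mathbf E|^2\rangle
\le w_2-T_2\,\mathcal S(s)\le w_2-T_2\,\mathcal S(0^+).
\label{eq:ent}
\end{equation}

It remains to find $\mathcal S(0^+)$. Consider a component holding a fraction
$r'$ of the degrees of freedom, in equilibrium at temperature $T'$ and
rapidity $\eta$. With $X=(T'/T_2)^4$ and $Y=Xe^{-2\eta}$, it has
\begin{equation}
T^{00}-T^{zz}=\tfrac12r'w_2X,\quad
T^{00}-2T^{0z}+T^{zz}=r'w_2Y,\quad
T_2\,\mathcal S=r'w_2X^{1/4}Y^{1/2}.
\end{equation}
The totals of the first two quantities are conserved. Ahead of the wall the
vacuum adds $2\Delta V$ to the first and nothing to the second. The plasma
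there must have $Y=1$ and $X=X_1$, where
\begin{equation}
X_1=\frac1{1+3\alpha}.
\end{equation}
At $s=0^+$ the leptons and photons, which make up a fraction $r$, still have
these values. Conservation then requires $Y=1$ and $X=(1-rX_1)/(1-r)$ for the
QGP. Inserting this in eq.~(\ref{eq:ent}) we obtain
\begin{equation}
\frac{\langle|\mathbf B-\hat{\mathbf z}\times\mathbf E|^2\rangle}{2\rho_2}
\le\frac43\left[1-r\,X_1^{1/4}-(1-r)^{3/4}(1-rX_1)^{1/4}\right].
\label{eq:ceiling}
\end{equation}

For a magnetically dominated field, such as the modes of section
\ref{sec:bfld}, the left hand side is the magnetic energy fraction. More
generally, if $E_{\rm rms}\le\lambda B_{\rm rms}$ with $\lambda<1$, the bound
on that fraction is larger by $(1-\lambda)^{-2}$.

The right hand side increases with $\alpha$. It behaves as
$9r\alpha^2/[8(1-r)]$ for weak walls and tends to $\frac43[1-(1-r)^{3/4}]$ for
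strong ones. For $e,\mu,\gamma$ and a three flavor QGP, $r=9/56.5$. Table
\ref{tab:bound} gives some values. Even an arbitrarily strong wall leaves only
about $16\%$ of the plasma energy density available to the field. A field of
$10^{18}$~G at $200$~MeV requires $\alpha>0.2$.

\begin{table}[h]
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
$\alpha$ & bound on $\langle B^2\rangle/2\rho_2$ & bound on $B_{\rm rms}$\\
\hline
$0.1$ & $1.4\times10^{-3}$ & $4.7\times10^{17}$ G\\
$0.2$ & $4.1\times10^{-3}$ & $8.0\times10^{17}$ G\\
$\infty$ & $0.163$ & $5.0\times10^{18}$ G\\
\hline
\end{tabular}
\caption{The bound (\ref{eq:ceiling}) for magnetically dominated fields at
$T_2=200$~MeV. Equipartition, $B^2/2=\rho_2$, corresponds to
$1.25\times10^{19}$~G.}
\label{tab:bound}
\end{table}

\section{Discussion}
\label{sec:discussion}

The results above hold at different levels of generality. The amplification
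law (\ref{eq:gain}) and the lower bound (\ref{eq:lower}) are leading order
results in the limit (\ref{eq:limit}). At the physical coupling and
$\epsilon\simeq0.1$--$0.2$, their corrections may be tens of percent. The
numerical threshold also depends on the Coulomb logarithm and on $t_f$, which
we bounded only in a relaxation time model. These dependences are mild, since
the threshold scales as $L^{2/3}(t_f/\tau)^{1/3}$. The bound
(\ref{eq:ceiling}) needs no expansion in the strength of the wall or of the
field, but it is restricted to ultrarelativistic walls and an ideal gas
equation of state. We have not calculated the saturated amplitude. For
sufficiently strong walls we expect it to lie between the estimate
(\ref{eq:bnl}) and this bound.

The small correlation length, already noted in \cite{AS}, remains a problem.
The exponent gained from the front is proportional to $k$, so long wavelengths
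gain little. Behind the front the spectrum returns to its thermal value at the
rate $2\Gamma$. Even for $k\sim1/\tau$, at the edge of the kinetic regime,
this takes a time of order $m^2\tau^3\sim10^{-15}$~s, far less than the Hubble
time of about $10^{-5}$~s. The instability thus produces a strongly magnetized
layer that travels with the wall. A field that survives until today would need
an additional process, for example a dynamo in the flow around the collapsing
domain, and we make no claim about that here.

Finally, the derivation of eq.~(\ref{eq:gain}) used the $Z(3)$ wall only to
produce a jump in the velocity of the QGP. It applies as well to weak shocks
and to the bubble walls of a first order transition that do not act directly
on the leptons, provided the collision rates on the two sides are close. It
therefore remains useful even if metastable $Z(3)$ domains never formed.

\end{document}
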